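\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[A short proof of global smooth rigidity]{A short proof of global smooth rigidity for toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalinin, Sadovskaya, and Wang proved that a $C^1$ conjugacy between a $C^\infty$ diffeomorphism of the torus and a very weakly irreducible hyperbolic automorphism is $C^\infty$. We give a short proof whose only input from dynamics is the stable manifold theorem. We also reprove their theorem on ergodic partially hyperbolic automorphisms, and weaken its assumption on the conjugacy from $C^{1+\text{H\"older}}$ to $C^1$.
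\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Toral automorphisms and conjugacies}
We identify a matrix $L\in GL(d,\Z)$ with the automorphism of $\T^d=\R^d/\Z^d$ that it defines. Grouping its generalized eigenspaces according to whether the modulus of the eigenvalue is less than, equal to, or greater than $1$, we get an invariant splitting
$$
\R^d=E^s\oplus E^c\oplus E^u .
$$
We call $L$ \emph{hyperbolic} if $E^c=0$, and \emph{partially hyperbolic} if $0\ne E^c\ne\R^d$. In both cases $E^s$ and $E^u$ are nonzero, because $|\det L|=1$. Ergodicity of $L$ means that no root of unity is an eigenvalue.

A \emph{conjugacy} between a diffeomorphism $f$ of $\T^d$ and $L$ is a homeomorphism $H$ with $L\circ H=H\circ f$. By the work of Franks and Manning \cite{F,M}, every Anosov diffeomorphism of $\T^d$ is conjugate to a hyperbolic automorphism. The conjugacy is rarely differentiable. This paper concerns the question of whether it must be $C^\infty$ once it is $C^1$.

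\subsection{Regularity of the conjugacy in the hyperbolic case}
Some irreducibility is needed: de la Llave \cite{L92} found smooth perturbations of product automorphisms for which the conjugacy is $C^k$ and not $C^{k+1}$. Gogolev conjectured that this cannot happen for irreducible $L$, and treated automorphisms of $\T^3$ with real spectrum in \cite{G17}. Kalinin, Sadovskaya, and Wang proved the conjecture for $f$ close to $L$ in a high regularity norm in \cite{KSW23}, and then in general in \cite{KSW}.

Let $\rho_{\max}$ and $\rho_{\min}$ be the maximum and minimum of the moduli of the eigenvalues of $L$. Following \cite{KSW}, we call $L$ \emph{very weakly irreducible} if both numbers occur as moduli of roots of each nonconstant rational factor of its characteristic polynomial. Our main purpose is to give a short proof of the main theorem of that paper.

\begin{theorem}[{\cite[Theorem 1.1]{KSW}}]\label{main}
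Suppose that a $C^\infty$ diffeomorphism $f$ of $\T^d$ is conjugate by a $C^1$ diffeomorphism to a very weakly irreducible hyperbolic automorphism $L$. Then every conjugacy between $f$ and $L$ is a $C^\infty$ diffeomorphism.
\end{theorem}

The proof in \cite{KSW} starts by making $DH$ H\"older with a cocycle theorem from \cite{KSW23}. It continues by induction over the Lyapunov subspaces, using exponential mixing, distributional derivatives, fractional Sobolev spaces, a Diophantine estimate, and a Sobolev regularity theorem for transverse foliations. Our proof of Theorem \ref{main} uses none of these. To our knowledge, the only other short argument in the global setting is that of Gogolev and Rodriguez Hertz \cite{GRH}, which applies to $2$-pinched symplectic systems.

\subsection{Regularity of the conjugacy in the partially hyperbolic case}
One further page gives the following.

\begin{theorem}\label{PH}
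Suppose that a $C^\infty$ diffeomorphism $f$ of $\T^d$ is conjugate by a $C^1$ diffeomorphism to a very weakly irreducible ergodic partially hyperbolic automorphism $L$. Then every conjugacy between $f$ and $L$ is a $C^\infty$ diffeomorphism.
\end{theorem}

This is \cite[Theorem 1.3]{KSW} with a weaker hypothesis. There the conjugacy is assumed to be $C^{1+\text{H\"older}}$, and it is left open whether $C^1$ regularity implies this.

\subsection{Proof strategy}
We study the conjugated translations
$$
T_t(x)=H^{-1}(H(x)+t).
$$
The average of $T_t-t$ over $t\in\T^d$ is $H$ plus a constant. So $H$ is smooth along unstable leaves if the derivatives of $T_t$ along these leaves are bounded uniformly over a dense set of $t$. We take $t$ in the fastest Lyapunov subspace $V$ of $L$. Very weak irreducibility is used only to see that $V$ is dense in $\T^d$.

For $t\in V$, the map $T_t$ is smooth along unstable leaves, because the vector field generating it is the limit of a rapidly converging matrix product. The main point is that the bounds do not deteriorate as $t\to\infty$. We have $T_{Lt}=f\circ T_t\circ f^{-1}$, and conjugation by $f$ contracts unstable derivatives of high order, up to terms involving lower order derivatives. These terms are negligible by interpolation, since the first derivative of $T_t$ is bounded when $H$ is $C^1$.

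Several ingredients come from earlier work. Deducing smoothness of a conjugacy from smooth holonomies along a foliation with dense leaves is a method used by Fisher, Kalinin, and Spatzier \cite{FKS11}, by Gogolev, Kalinin, and Sadovskaya \cite{GKS}, and, closest to our setting, by Kalinin and Sadovskaya \cite{KS}. These papers control the holonomies by the normal forms of Guysinsky and Katok \cite{GK}. It is noted in \cite{KS} that the results there do not give the passage from $C^1$ to $C^\infty$ without additional regularity of the weak leaves. We replace normal forms by the inequality \eqref{LY} of Lasota--Yorke type. The averaging is a classical device, familiar from Herman's work on circle maps \cite{He}. The matrix product is a variant of the usual holonomy of a linear cocycle, cf.\ \cite{KSW23}. Our chart is a simplified form of the global charts in \cite{KSW}. In the center direction we play exponential mixing against slow growth of derivatives, as in \cite{FKS13,KSW}.

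\section{Proof of Theorem \ref{main}}\label{sec:main}

We work with lifts to $\R^d$ and regard functions on $\T^d$ as periodic functions. Constants $C$ and $C_k$ may change from line to line. They never depend on the iterate $n$, the translation $t$, or the base point. In this section we allow $E^c\neq0$, so that the arguments can be reused for Theorem \ref{PH}.

\subsection{Smoothness along a subspace}
Let $E$ be a subspace of $\R^d$. By a \emph{plane} we mean a set $x+E$. For a continuous map $\phi$ on $\R^d$, let $D_E^k\phi$ be the $k$-th derivative of its restrictions to the planes, and put
$$
|\phi|_k=\sup\|D^k_E\phi\|,\qquad \|\phi\|_k=\max_{0\le j\le k}|\phi|_j .
$$
We say that $\phi$ is \emph{smooth along $E$} if these restrictions are $C^\infty$ and $|\phi|_k<\infty$ for all $k\ge1$. If $\phi$ and $\Phi$ are smooth along $E$ and $\Phi$ maps planes to planes, then $\phi\circ\Phi$ is smooth along $E$. If this $\Phi$ is a lift of a $C^1$ diffeomorphism of $\T^d$, then $\Phi^{-1}$ is also smooth along $E$, by the inverse function theorem.

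We use the same norms for functions on one plane, or on a unit ball in a plane. In all these cases the classical interpolation inequality holds (see \cite[Appendix A]{Ho}):
\begin{equation}\label{interp}
\|\phi\|_j\le C_k\,\|\phi\|_0^{1-j/k}\,\|\phi\|_k^{j/k},\qquad 0\le j\le k .
\end{equation}
The next two lemmas are standard.

\begin{lemma}\label{approx}
Let $\phi_n$ be $C^\infty$ functions on a plane or on a unit ball in it. Suppose that for some $\tau<1$ and some $\Lambda$ independent of $k$,
$$
\|\phi_n-\phi\|_0\le C\tau^n\quad\text{and}\quad\|\phi_n\|_k\le C_k\Lambda^n\quad\text{for all }n,k\ge1 .
$$
Then $\phi$ is $C^\infty$, and each $\|\phi\|_j$ is bounded in terms of these constants.
\end{lemma}

\begin{proof}
By \eqref{interp}, $\|\phi_{n+1}-\phi_n\|_j\le C'_k(\tau^{1-j/k}\Lambda^{j/k})^n$. For fixed $j$ and large $k$ this is summable in $n$.
\end{proof}

\begin{lemma}\label{iter}
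Suppose that $\Phi$ maps planes to planes, is smooth along $E$, and satisfies $|\Phi|_1\le\sigma$, where $\sigma\ne1$. Let $s=\max\{1,\sigma\}$. Then $|\Phi^n|_k\le C_k s^{kn}$ for all $n,k\ge1$.
\end{lemma}

\begin{proof}
The case $k=1$ is clear. For $k\ge2$, the chain rule expresses $D^k_E(\Phi\circ\Phi^n)$ as $D_E\Phi\cdot D^k_E\Phi^n$ plus terms containing lower order derivatives of $\Phi^n$ whose orders add up to $k$. By induction on $k$, we get $|\Phi^{n+1}|_k\le\sigma|\Phi^n|_k+C_ks^{kn}$. Since $\sigma<s^k$, the claim follows.
\end{proof}

\subsection{Global charts}
Let $H$ be the given $C^1$ conjugacy. Choose a $C^\infty$ diffeomorphism $\Phi$ of $\T^d$ which is $C^1$ close to $H$, and replace $f$ and $H$ by $\Phi\circ f\circ\Phi^{-1}$ and $H\circ\Phi^{-1}$. Thus we may assume that
$$
H=\Id+h,\qquad\text{where $h$ is periodic and $Dh$ is as small as we wish.}
$$
We use the lift $H^{-1}\circ L\circ H$ of $f$.

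We recall the classical result on smoothness of leaves. For $\E^s$ and $\E^u$ it is the stable manifold theorem. For $\E^c$, which we need only for Theorem \ref{PH}, it is the smoothness of leaves of a foliation that is $r$-normally hyperbolic for all $r$.

\begin{theorem}[{\cite[\S\S5, 6]{HPS}; see also \cite{PSW}}]\label{leaves}
Let $f$ be a $C^\infty$ diffeomorphism of $\T^d$ with a continuous invariant splitting $\E^s\oplus\E^c\oplus\E^u$. Suppose that $Df^n$ contracts $\E^s$ and expands $\E^u$ exponentially, and that $\|Df^n|_{\E^c}\|$ grows at most polynomially as $n\to\pm\infty$. Then an invariant $C^1$ foliation tangent to one of the three bundles has uniformly $C^\infty$ leaves. That is, the leaves are locally graphs of $C^\infty$ maps whose derivatives of each order are bounded independently of the leaf.
\end{theorem}

Since $H$ is a $C^1$ diffeomorphism, this applies to the bundles $\E^*=DH^{-1}(E^*)$ and the foliations with leaves $H^{-1}(x+E^*)$, for $*=s,c,u$.

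\begin{proposition}\label{chart}
Let $E$ be one of $E^s$, $E^c$, $E^u$. Then $H=K\circ\Gamma$, where $K$ and $\Gamma$ are lifts of $C^1$ diffeomorphisms of $\T^d$ such that
\begin{enumerate}
\item $\Gamma^{-1}$ is smooth along $E$;
\item $K=\Id+\kappa$ and $K^{-1}=\Id+\eta$, where $\kappa$ and $\eta$ are periodic with values in $E$;
\item $F=K^{-1}\circ L\circ K$ and $F^{-1}$ map planes to planes and are smooth along $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi$ be the projection to $E$ along the other two subspaces, and let $\pi'=\Id-\pi$. As $Dh$ is small, $\Gamma=\Id+\pi'h$ is a $C^1$ diffeomorphism. It satisfies $\pi\Gamma=\pi$ and $\pi'\Gamma=\pi'H$. Hence the restriction of $\Gamma^{-1}$ to $x+E$ parametrizes the leaf $H^{-1}(x+E)$ as a graph over $E$. The slopes of these graphs are bounded, so Theorem \ref{leaves} gives (1).

Put $K=H\circ\Gamma^{-1}$. Then $K-\Id=\pi h\circ\Gamma^{-1}$, which gives (2). It follows from (2) that $\pi'F^{\pm1}=L^{\pm1}\pi'$. Also $F^{\pm1}=\Gamma\circ f^{\pm1}\circ\Gamma^{-1}$, and so $\pi F^{\pm1}=\pi f^{\pm1}\circ\Gamma^{-1}$. Together with (1), this gives (3).
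\end{proof}

\subsection{Smoothness of the conjugacy}\label{sec:finish}
The main step is the following theorem, proved in Section \ref{sec:unst}.

\begin{theorem}\label{unst}
Let $L$ be very weakly irreducible and let $E=E^u\ne0$. Then the map $K$ in Proposition \ref{chart} is smooth along $E$.
\end{theorem}

It implies that $K^{-1}$, and hence $H^{-1}=\Gamma^{-1}\circ K^{-1}$, is smooth along $E^u$. The matrix $L^{-1}$ is also very weakly irreducible, and applying the theorem to $L^{-1}$ and $f^{-1}$ shows that $H^{-1}$ is smooth along $E^s$.

In the hyperbolic case we thus have a basis $v_1,\dots,v_d$ of $\R^d$ such that the periodic function $g=H^{-1}-\Id$ has bounded derivatives $\partial_{v_j}^kg$ of all orders. Integration by parts gives
$$
|2\pi\, m\cdot v_j|^k\,\|\hat g(m)\|\le\sup\|\partial^k_{v_j}g\|\qquad\text{for all }m\in\Z^d .
$$
Since $\max_j|m\cdot v_j|\ge c\|m\|$ for some $c>0$, the Fourier coefficients of $g$ decay faster than any power of $\|m\|$. So $H^{-1}$ is $C^\infty$. Its derivative is invertible, and therefore $H$ is a $C^\infty$ diffeomorphism.

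Any other conjugacy is $\Psi\circ H$, where $\Psi$ is a homeomorphism commuting with $L$. For ergodic $L$, such a map is affine \cite{W}. To recall why, write $\Psi=B+\psi$ with $B\in GL(d,\Z)$ and $\psi$ periodic. Then $\psi\circ L-L\psi$ is constant, so $L^{-n}\hat\psi(m)=\hat\psi((L^{\top})^nm)$ for $m\ne0$ and $n\in\Z$. By ergodicity and the Riemann--Lebesgue lemma, this tends to $0$ both as $n\to+\infty$ and as $n\to-\infty$, which forces $\hat\psi(m)=0$.

This proves Theorem \ref{main}, assuming Theorem \ref{unst}.

\section{Proof of Theorem \ref{unst}}\label{sec:unst}

\subsection{The fastest subspace}
Write $E=V\oplus V'$, where $V$ is the sum of the generalized eigenspaces of $L$ with eigenvalues of modulus $\rho=\rho_{\max}$, and $V'$ is the sum of the remaining unstable ones.

\begin{lemma}\label{dense}
The projection of $V$ to $\T^d$ is dense.
\end{lemma}

\begin{proof}
By Kronecker's theorem, it suffices to show that the span $U$ of $V^\perp\cap\Z^d$ is zero. This is a rational $L^\top$-invariant subspace, so the characteristic polynomial of $L^\top|_U$ is a rational factor of that of $L$. The eigenvalues of $L^\top$ on $V^\perp$ are those of $L$ on $\R^d/V$, and have moduli less than $\rho$. By very weak irreducibility, the factor is constant and $U=0$.
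\end{proof}

Irreducibility will not be used again. Since $F^{-n}=K^{-1}\circ L^{-n}\circ K$, we have $|F^{-n}|_1\to0$. Passing to powers of $L$ and $F$ does not change $K$ or $V$, so we may assume that
\begin{equation}\label{theta}
\theta:=|F^{-1}|_1<1 .
\end{equation}

\subsection{Conjugated translations}
We define
$$
Q(x)=D_EK(x)\in GL(E),\qquad X(x)=Q(x)^{-1}|_V\in\Hom(V,E),
$$
and, in the chart,
$$
T_t(x)=K^{-1}(K(x)+t).
$$
The functions $Q$ and $Q^{-1}$ are continuous and periodic, and hence bounded and uniformly continuous. The following two propositions are proved in Section \ref{sec:props}.

\begin{proposition}\label{field}
The function $X$ is smooth along $E$.
\end{proposition}

\begin{proposition}\label{uniform}
For $t\in V$ the map $T_t$ is smooth along $E$, and $\sup_{t\in V}|T_t|_k<\infty$ for every $k\ge1$.
\end{proposition}

\subsection{Completing the proof of Theorem \ref{unst}}
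Consider the periodic functions
$$
u_t(x)=T_t(x)-x-t=\kappa(x)+\eta(K(x)+t).
$$
They depend only on $t$ modulo $\Z^d$, and the dependence is continuous in the uniform norm. By translation invariance of Lebesgue measure,
$$
\int_{\T^d}u_t\,dt=\kappa+\int_{\T^d}\eta .
$$
By Lemma \ref{dense}, the left side is a uniform limit of Riemann sums whose sample points $t$ lie in $V$. These sums are convex combinations of the functions $u_t$, so by Proposition \ref{uniform} they are bounded in every norm $\|\cdot\|_k$. By \eqref{interp} they converge in every such norm. Thus $\kappa$, and hence $K$, is smooth along $E$. \qed

\section{Proofs of Propositions \ref{field} and \ref{uniform}}\label{sec:props}

\subsection{Proof of Proposition \ref{field}}
Let $A=D_EF$ and $L_V=L|_V$. Differentiating $K\circ F=L\circ K$ along $E$ gives
\begin{equation}\label{cocycle}
A(x)=Q(Fx)^{-1}L\,Q(x),\qquad\text{and hence}\qquad X(Fx)=A(x)X(x)L_V^{-1}.
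\end{equation}
Fix $p\in\R^d$, and let $x$ range over the unit ball around $p$ in $p+E$. Norms of functions of $x$ are taken on this ball, and all constants are independent of $p$. Put $x_n=F^{-n}x$ and $p_n=F^{-n}p$, so that $\|x_n-p_n\|\le\theta^n$ by \eqref{theta}. Let
$$
P_n(x)=A(x_1)\cdots A(x_n)=Q(x)^{-1}L^nQ(x_n).
$$
By \eqref{cocycle}, $X(x)=P_n(x)X(x_n)L_V^{-n}$. We freeze the argument of $X$ on the right side and define the smooth functions
$$
Y_n(x)=P_n(x)\,X(p_n)\,L_V^{-n}.
$$

\smallskip
\noindent\emph{The functions $Y_n$ have a smooth limit.}
Since $X(p_n)=A(p_{n+1})X(p_{n+1})L_V^{-1}$, we have
$$
Y_{n+1}(x)-Y_n(x)=P_n(x)\,\big[A(x_{n+1})-A(p_{n+1})\big]\,X(p_{n+1})\,L_V^{-n-1}.
$$
Here $\|P_n(x)\|\le Cn^d\rho^n$ and $\|L_V^{-n-1}\|\le Cn^d\rho^{-n}$, while the bracket has norm at most $|F|_2\,\theta^{n+1}$. So $\|Y_{n+1}-Y_n\|_0\le Cn^{2d}\theta^n$. Fixing $\tau\in(\theta,1)$, we see that $Y_n$ converges to some $Y$, with
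\begin{equation}\label{rate}
\|Y_n-Y\|_0\le C\tau^n .
\end{equation}

By Lemma \ref{iter} for $F^{-1}$, the functions $x\mapsto A(x_j)$ have $C^k$ norms bounded independently of $j$. A derivative of order $k$ of $P_n$ is a sum of $n^k$ products, each with at most $k$ differentiated factors. Thus $\|P_n\|_k\le C_kn^k|F|_1^n$, and so $\|Y_n\|_k\le C_k\Lambda^n$ with $\Lambda=2|F|_1\|L^{-1}\|$. By Lemma \ref{approx}, $Y$ is $C^\infty$ with bounds independent of $p$.

\smallskip
\noindent\emph{The limit is $X$.}
Fix $x$. Let $M$ be the operator $Z\mapsto LZL_V^{-1}$ on $\Hom(V,E)$. The formula for $P_n$ gives
$$
Z_n:=Q(x)\big(Y_n(x)-X(x)\big)=M^n\Delta_n,\quad\text{where}\quad
\Delta_n=\big(Q(x_n)Q(p_n)^{-1}-\Id\big)\big|_V .
$$
By uniform continuity of $Q$ we have $\Delta_n\to0$. By \eqref{rate}, $Z_n$ converges to $Z=Q(x)(Y(x)-X(x))$, with $\|Z-Z_n\|\le C\tau^n$.

The operator $M$ preserves the splitting $\Hom(V,V)\oplus\Hom(V,V')$. Its eigenvalues are ratios of eigenvalues of $L$. They have modulus $1$ on the first summand and modulus less than $1$ on the second. Hence the second component of $M^n\Delta_n$ tends to $0$, and $Z\in\Hom(V,V)$. Let $\Pi$ be the projection to the first summand, on which $M^{-n}$ grows at most polynomially. Then
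$$
M^{-n}Z=\Pi\Delta_n+M^{-n}\Pi(Z-Z_n)\to0 .
$$
The elements of $\Hom(V,V)$ that tend to $0$ under $M^{-n}$ form an invariant subspace on which all eigenvalues of $M^{-1}$ have modulus less than $1$. This subspace must be trivial. So $Z=0$, that is, $X(x)=Y(x)$. \qed

\subsection{Proof of Proposition \ref{uniform}}
For $t\in V$ we have $\frac{d}{ds}T_{st}(x)=X(T_{st}(x))\,t$. Thus $T_t$ is the time-one map of the vector field $x\mapsto X(x)t$, which is tangent to the planes and, by Proposition \ref{field}, smooth along $E$. Hence $T_t$ is smooth along $E$, and each $|T_t|_k$ is bounded for $t$ in bounded subsets of $V$.

To handle large $t$, we use two consequences of the definition of $T_t$:
$$
|T_t|_1\le|K^{-1}|_1\,|K|_1\qquad\text{and}\qquad T_{Lt}=F\circ T_t\circ F^{-1}.
$$
It suffices to consider $k\geq2$ so large that $|F|_1\theta^k\le1/4$. Fix such $k$ and put
$$
\mu(t)=\max_{1\le j\le k}|T_t|_j .
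$$
Since $|T_t|_1$ is bounded, \eqref{interp} applied to $D_ET_t$ yields
\begin{equation}\label{lower}
|T_t|_j\le C\mu(t)^{\frac{j-1}{k-1}},\qquad 1\le j\le k .
\end{equation}

Expand the derivatives of orders $1,\dots,k$ of $F\circ T_t\circ F^{-1}$ by the chain rule. The only term containing $D_E^kT_t$ is
$$
D_EF\cdot D^k_ET_t\,(D_EF^{-1},\dots,D_EF^{-1}),
$$
and its norm is at most $|F|_1\theta^k\mu(t)\le\mu(t)/4$. Every other term is bounded by
$$
C\,|T_t|_{j_1}\cdots|T_t|_{j_r},\qquad\text{where } 1\le j_i\le k-1\ \text{ and }\ j_1+\dots+j_r\le k .
$$
Whether $r=1$ or $r\ge2$, we have $\sum_i(j_i-1)\le k-2$. So \eqref{lower} gives
\begin{equation}\label{LY}
\mu(Lt)\le\tfrac14\,\mu(t)+C\,(1+\mu(t))^{\frac{k-2}{k-1}}\le\tfrac12\,\mu(t)+C',
\end{equation}
with $C'$ independent of $t\in V$. Iterating, we get $\mu(L^nt)\le\mu(t)+2C'$ for all $n\ge0$. Every vector in $V$ is $L^nt$ for some $n\ge0$ and some $t$ in the unit ball of $V$, where $\mu$ is bounded. Therefore $\mu$ is bounded on $V$. \qed

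\section{Proof of Theorem \ref{PH}}

Theorem \ref{unst} does not require $E^c=0$, so $H^{-1}$ is smooth along $E^u$ and $E^s$ as before. By the next proposition, $H^{-1}=\Gamma^{-1}\circ K^{-1}$ is also smooth along $E^c$. The argument of Section \ref{sec:finish}, with a basis chosen from all three subspaces, then proves Theorem \ref{PH}.

\begin{proposition}\label{center}
Let $L$ be ergodic and let $E=E^c$. Then the map $K$ in Proposition \ref{chart} is smooth along $E$.
\end{proposition}

We use exponential mixing in the following form.

\begin{theorem}[{\cite{Li}, \cite[Theorem 1.1]{GS}}]\label{mixing}
For an ergodic automorphism $L$ of $\T^d$ there are $C,\gamma>0$ such that for all $g_1,g_2\in C^1(\T^d)$ and $n\ge0$,
$$
\Big|\int (g_1\circ L^n)\,g_2-\int g_1\int g_2\Big|\le Ce^{-\gamma n}\|g_1\|_{C^1}\|g_2\|_{C^1}.
$$
\end{theorem}

\begin{proof}[Proof of Proposition \ref{center}]
We have $\|L^{\pm n}|_E\|\le Cn^d$, and hence $|F^n|_1\le Cn^d$. Given $k$, choose $N$ with $|F^N|_1\le2^{N/k}$. Lemma \ref{iter} for $F^N$ gives $|F^n|_j\le C_k2^n$ for $1\le j\le k$ when $N$ divides $n$. Precomposing with $F,\dots,F^{N-1}$ extends this to all $n\ge1$. Therefore the periodic $E$-valued functions
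$$
\phi_n(x)=L^{-n}F^n(x)-x=\kappa(x)+L^{-n}\eta(L^nK(x))
$$
satisfy $\|\phi_n\|_k\le C_k3^n$ for all $n$ and $k$.

Let $\delta=\frac14e^{-\gamma n/(d+2)}$. Let $\chi$ be a smooth probability density on $\T^d$ supported in the $\delta$-ball around $0$, with $\|\chi\|_{C^1}\le C\delta^{-d-1}$. We put
$$
\psi_n(x)=\int\phi_n(x+w)\,\chi(w)\,dw-L^{-n}\int_{\T^d}\eta .
$$
Then again $\|\psi_n\|_k\le C_k3^n$, and it remains to compare $\psi_n$ with $\kappa$.

Fix $x$ and let $y=L^nK(x)$. Since $\kappa$ is Lipschitz and takes values in $E$, for $\|w\|\le\delta$ we have
$$
L^nK(x+w)=y+L^nw+L^n\big(\kappa(x+w)-\kappa(x)\big)=y+L^nw+O(n^d\delta).
$$
The function $\eta$ is also Lipschitz with values in $E$, so
$$
\phi_n(x+w)=\kappa(x)+L^{-n}\eta(y+L^nw)+O(n^{2d}\delta).
$$
We integrate against $\chi$, and apply Theorem \ref{mixing} to $\chi$ and the components of $\eta(y+\cdot\,)$. This yields
$$
\|\psi_n-\kappa\|_0\le Cn^de^{-\gamma n}\delta^{-d-1}+Cn^{2d}\delta\le Cn^{2d}e^{-\gamma n/(d+2)} .
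$$
Lemma \ref{approx}, applied on each plane, shows that $\kappa$ is smooth along $E$.
\end{proof}

\end{document}
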